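\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Quartic double solids with 15 nodes]{A direct approach to quartic double solids with 15 nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Avilov proved that quartic surfaces with 15 nodes are hyperplane sections of the Igusa quartic, and that the automorphisms of the corresponding double solids come from the Coble fourfold. We obtain both facts by comparing the discriminants of two quadratic polynomials. We also give a direct proof of his classification of the $G$-birationally rigid double solids of this kind, and show that two groups must be added to his list.

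Bibliography: 13 titles.
\end{abstract}

\maketitle

\section{Introduction}
All varieties below are defined over $\CC$.

Birationally rigid rational $G$-Fano threefolds are used to distinguish conjugacy classes of finite subgroups of the Cremona group. Following the work of Yu.~Prokhorov~\cite{Pro1} on $G$-del Pezzo threefolds, A.~Avilov~\cite{Avi1} studied those of degree 2 with 15 nodes, that is, double covers of $\PP^3$ branched in a quartic with 15 nodes. Here and below ``with 15 nodes'' means with 15 ordinary double points and no other singularities. We give simpler proofs of his two main results, the second one in a corrected form.

\begin{theorem}\label{thA}
A quartic surface with $15$ nodes is projectively equivalent to a hyperplane section of the Igusa quartic, and the hyperplane is unique up to the action of $S_6$. A del Pezzo threefold $X$ of degree $2$ with $15$ nodes is isomorphic to a member of $|\mathcal{O}_Z(1)|$ on the Coble fourfold $Z\subset\PP(2,1,1,1,1,1)$, and restriction identifies the stabilizer of this member in $\Aut(Z)$ with $\Aut(X)$.
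\end{theorem}

\begin{theorem}\label{thB}
Let $X$ be a del Pezzo threefold of degree $2$ with $15$ nodes, and let $G\subset\Aut(X)$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is $G\QQ$-factorial, $\rk\Pic(X)^G=1$, and $X$ is $G$-birationally rigid;
\item $X$ is isomorphic to the threefold
$$X_0=\Big\{y^2=4\sum_{i=1}^5x_i^4-\Big(\sum_{i=1}^5x_i^2\Big)^2,\ \ \sum_{i=1}^5x_i=0\Big\}\subset\PP(2,1,1,1,1,1),$$
and $G$ contains the subgroup $A_5$ of $\Aut(X_0)=S_5\times C_2$.
\end{enumerate}
If they hold, then $X$ is $G$-birationally superrigid.
\end{theorem}

There are five groups in (2): $S_5\times C_2$, $A_5\times C_2$, the twisted $S_5$ (in which odd permutations change the sign of $y$), the standard $S_5$, and $A_5$. Only the first three appear in~\cite[Theorem 1.2]{Avi1}. The last two are discarded there on the ground that they preserve a divisor class not proportional to $K_X$. Lemma~\ref{class} shows that they do not, so that list is incomplete as stated. This agrees with the theorem of I.~Cheltsov, V.~Przyjalkowski and C.~Shramov~\cite[Theorem 4.2]{CPS} on the $A_5$-birational superrigidity of $X_0$, which we reprove.

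For general quartics with 15 nodes the relation to the Igusa quartic can be found in~\cite[Appendix A]{RRS}. The proof of Theorem~\ref{thA} in~\cite{Avi1} combines Prokhorov's structure theorem~\cite[Theorem 8.1]{Pro1}, a small resolution of $Z$ from~\cite{CKS}, and a study of the $(15_4,10_6)$-configuration. I.~Dolgachev~\cite{Dol} proved independently that every such quartic is a section of the Igusa quartic, in a work based on congruences of lines and the Segre cubic. We need none of these tools. We project from a node, as A.~Cayley~\cite{Cay} and K.~Rohn~\cite{Rohn} did, and recover the equation of the surface from the branch curve. The same formula gives the automorphisms.

In Theorem~\ref{thB} an explicit double cover of $(\PP^1)^3$ replaces the analysis of a Sarkisov link, and no list of stabilizers of hyperplanes is needed. Superrigidity is proved without classifying invariant curves. From birational geometry we use only the equivariant minimal model program and the general criterion recalled in Theorem~\ref{NF}.

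We write $C_n$, $D_{2n}$, $S_n$ and $A_n$ for cyclic, dihedral, symmetric and alternating groups. Types of singularities and root systems are written as $\mathsf{A}_n$, $\mathsf{D}_n$, $\mathsf{E}_n$.

\section{Biregular geometry of quartics and double solids with 15 nodes}

\begin{definition}
Put $s_j=x_1^j+\ldots+x_6^j$ and $\Phi=4s_4-s_2^2$. The \emph{Igusa quartic} $I$ is the hypersurface $\Phi=0$ in $\PP^4=\{s_1=0\}\subset\PP^5$. The \emph{Coble fourfold} $Z$ is the double cover $y^2=\Phi$ of this $\PP^4$.
\end{definition}

One has $\Aut(Z)=S_6\times C_2$, where $S_6$ permutes the $x_i$ and $C_2$ changes the sign of $y$, see~\cite[Corollary 3.5]{CKS}. For each of the 15 partitions $\alpha$ of $\{1,\ldots,6\}$ into three pairs, let $l_\alpha\subset\PP^4$ be the line on which paired coordinates are equal.

We use coordinates adapted to the line $l=l_{12|34|56}$. Put
\begin{gather*}
x_{2i-1}=u_i+a_i,\qquad x_{2i}=u_i-a_i\qquad (i=1,2,3),\\
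b=(b_1,b_2,b_3)=2(u_2-u_3,\ u_3-u_1,\ u_1-u_2).
\end{gather*}
A point of $\PP^4$ is given by a pair $(a,b)$ with $b_1+b_2+b_3=0$, and $l=\{a=0\}$. The relation $\sum u_i=0$ implies $(\sum u_i^2)^2=2\sum u_i^4$ and $12u_1^2-2\sum u_i^2=-b_2b_3$. Expanding $\Phi$, we get
\begin{equation}\label{igusa}
-\tfrac14\Phi=q_b(a)-\Lambda(a),
\end{equation}
where
$$q_b=b_2b_3a_1^2+b_1b_3a_2^2+b_1b_2a_3^2,\qquad \Lambda=\prod_{\pm,\pm}(a_1\pm a_2\pm a_3).$$

As a binary form in $b_1,b_2$, the polynomial
$$q_b=-a_2^2b_1^2+(a_3^2-a_1^2-a_2^2)b_1b_2-a_1^2b_2^2$$
has discriminant $\Lambda$. Hence any non-zero vector $\beta$ of the plane $\sum b_i=0$ can be completed to a basis $\beta,\gamma$ such that
\begin{equation}\label{disc}
q_{w\beta+t\gamma}=q_\beta w^2+2Rwt+q_\gamma t^2,\qquad R^2-q_\beta q_\gamma=\Lambda,
\end{equation}
where $R$ is a quadratic form in $a$. The hyperplanes that meet $l$ exactly at the point $(0,\beta)$ are parametrized by $b=w\beta+m(a)\gamma$, where $m$ is an arbitrary linear form. In the coordinates $(w:a_1:a_2:a_3)$ the corresponding section of $I$ has the equation
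\begin{equation}\label{section}
F_m=q_\beta w^2+2mRw+(m^2q_\gamma-\Lambda)=0.
\end{equation}
By the discriminant of $f_2w^2+2f_3w+f_4$ we mean $f_3^2-f_2f_4$. By~\eqref{disc}, the discriminant of $F_m$ is
\begin{equation}\label{discF}
\Lambda\cdot(m^2+q_\beta).
\end{equation}

The splitting described in the next lemma is classical, see~\cite{Cay}. We give a proof that allows the surface to contain lines through the node.

\begin{lemma}\label{sextic}
Let $S=\{f_2(a)w^2+2f_3(a)w+f_4(a)=0\}$ be a quartic with $15$ nodes, one of which is $p=\{a=0\}$. Then the plane sextic $\Delta=\{f_3^2=f_2f_4\}$ consists of a smooth conic and four lines. These lines are tangent to the smooth conic $f_2=0$, and no three of them are concurrent.
\end{lemma}

\begin{proof}
Projection from $p$ gives a morphism of degree 2 from the minimal resolution of $S$, which is a K3 surface, to $\PP^2$. Its Stein factorization is a normal double plane with trivial canonical class. The branch curve is therefore a reduced sextic, and so it is $\Delta$.

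The contracted curves are the exceptional curves over the other 14 nodes and the proper transforms of the lines on $S$ through $p$. The latter are pairwise disjoint. Such a line contains $k\leqslant2$ further nodes, because the partial derivatives of the quartic are cubics. Together with the exceptional curves of these nodes it forms a chain of $k+1$ curves with self-intersection $-2$. Thus $\Delta$ has a point of type $\mathsf{A}_{k+1}$ for each such line, a point of type $\mathsf{A}_1$ for each of the 14 nodes not on such a line, and no other singularities. In particular, it has no triple points.

The $\delta$-invariants of $\mathsf{A}_1,\mathsf{A}_2,\mathsf{A}_3$ are $1,1,2$. Let $e$ be the number of lines with $k=0$, and let $r$ be the number of components of $\Delta$. The genus formula gives
$$14+e=\delta(\Delta)\leqslant 9+r.$$
So $r\geqslant5$ and $e\leqslant1$. All components of $\Delta$ are then lines or conics. Hence $\Delta$ has no cusps, and the value $k=1$ does not occur.

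Suppose that $f_2$ has two distinct zeros on a line contained in $\Delta$. On this line $f_3^2=f_2f_4$, so $f_3=\ell f_2$ and $f_4=\ell^2f_2$ for a linear form $\ell$. The corresponding plane section of $S$ is $f_2(w+\ell)^2=0$. It contains two lines through $p$, and each of them contains only one other singular point of the section. So both have $k\leqslant1$, hence $k=0$. This contradicts $e\leqslant1$. Therefore all lines in $\Delta$ are tangent to the conic $f_2=0$.

Finally, if $r=6$, then $\delta(\Delta)=15$, so $S$ contains a line through $p$. Its image is a singular point of $\Delta$ on the conic $f_2=0$. But two tangents to a smooth conic never meet on it. Hence $r=5$.
\end{proof}

\begin{propos}\label{exist}
Any quartic $S$ with $15$ nodes has an equation of the form~\eqref{section}.
\end{propos}

\begin{proof}
Choose the coordinates $a$ so that the four lines of Lemma~\ref{sextic} are $\Lambda=0$. The conic dual to $f_2=0$ passes through the points $(1:\pm1:\pm1)$, so it is $\sum\beta_i\xi_i^2=0$ with $\sum\beta_i=0$. After rescaling $\beta$ we get $f_2=q_\beta$. Choose $\gamma$ and $R$ as in~\eqref{disc}, and write $f_3^2-q_\beta f_4=\Lambda K$.

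In the normal graded domain $\CC[a]/(q_\beta)$ we have $R^2=\Lambda\neq0$ and $(f_3/R)^2=K$. Hence $f_3/R$ lies in this ring and is a linear form $m$. In other words,
$$f_3=mR+\ell q_\beta,\qquad K=m^2+\kappa q_\beta,$$
where $\ell$ is a linear form and $\kappa\in\CC$. We have $\kappa\neq0$, as $\Delta$ is reduced. Taking $w+\ell$ as a new coordinate $w$ does not change the discriminant, so we may assume that $\ell=0$. Then
$$q_\beta f_4=m^2R^2-\Lambda(m^2+\kappa q_\beta)=q_\beta(m^2q_\gamma-\kappa\Lambda).$$
Thus $S$ is given by $q_\beta w^2+2mRw+m^2q_\gamma-\kappa\Lambda=0$. It remains to divide this equation by $\kappa$, and $w$ and $m$ by $\sqrt\kappa$.
\end{proof}

\begin{lemma}\label{nodes}
If a hyperplane section $I\cap H$ is a quartic with $15$ nodes, then its nodes are the $15$ distinct points $p_\alpha=H\cap l_\alpha$.
\end{lemma}

\begin{proof}
By~\eqref{igusa}, the quartic $I$ is singular along $l$. So $H$ meets $l$ in one point $(0,\beta)$, which is a node of $I\cap H$ with tangent cone $q_\beta=0$. Hence $\beta_1\beta_2\beta_3\neq0$, that is, $u_1,u_2,u_3$ are distinct at this point. By symmetry, the coordinates of every $p_\alpha$ take three distinct values, so $p_\alpha$ determines $\alpha$.
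\end{proof}

\begin{propos}\label{unique}
Let $I\cap H$ and $I\cap H'$ be hyperplane sections with $15$ nodes. Any projective isomorphism $g\colon H\to H'$ that maps $I\cap H$ to $I\cap H'$ is the restriction of a unique element of $S_6$.
\end{propos}

\begin{proof}
A permutation acting trivially on $H$ fixes all the points $p_\alpha$, hence all the partitions $\alpha$, and so it is trivial. This proves uniqueness.

For existence we may compose $g$ with permutations, changing $H'$ accordingly. By Lemma~\ref{nodes} we may assume that $g(H\cap l)=H'\cap l$. Then $g$ induces a projective transformation of the plane with coordinates $a$. By~\eqref{discF} and Lemma~\ref{sextic}, it permutes the four lines $\Lambda=0$. There are 24 such transformations. All of them come from the stabilizer of $l$ in $S_6$, which acts on $a_1,a_2,a_3$ by all 48 signed permutations. So we may assume that the induced transformation is trivial.

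The tangent cones at the two nodes now have the same equation $\sum a_i^2/\beta_i=0$. Hence we can use the same $\beta$ and $\gamma$ for both sections. Let their equations be $F_m$ and $F_{m'}$. Then $g(w:a)=(\lambda w+\ell(a):a)$ for a constant $\lambda\neq0$ and a linear form $\ell$, and
\begin{equation}\label{compare}
F_{m'}(\lambda w+\ell,a)=\lambda^2F_m(w,a).
\end{equation}
Taking discriminants, we get $m'^2+q_\beta=\lambda^2(m^2+q_\beta)$. Since $q_\beta$ has rank 3, this forces $\lambda=\pm1$. The permutation $(12)(34)(56)$ acts on $\PP^4$ as $(a,b)\mapsto(a,-b)$, so composing with it changes the signs of $\lambda$, $\ell$ and $m'$. Thus we may assume that $\lambda=1$. The coefficients of $w$ in~\eqref{compare} now give $\ell q_\beta=(m-m')R$. As $q_\beta$ is irreducible and does not divide $R$, we obtain $m=m'$ and $\ell=0$. So $H=H'$ and $g$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
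The assertion on surfaces follows from Propositions~\ref{exist} and~\ref{unique}. The system $|-\frac12K_X|$ makes $X$ a double cover of $\PP^3$ branched in a quartic with 15 nodes. So $X$ is the preimage in $Z$ of a hyperplane $H$. The quotient of $\Aut(X)$ by the Galois involution is the group of projective automorphisms of $I\cap H$, which is $\Stab(H)\subset S_6$ by Proposition~\ref{unique}. Hence the restriction map $\Stab(H)\times C_2\to\Aut(X)$ is an isomorphism.
\end{proof}

\section{Equivariant birational geometry of double solids with 15 nodes}

From now on $X\subset Z$ is the double cover of a hyperplane $H$ branched in a quartic $S=I\cap H$ with 15 nodes. Let $h$ be the pull-back of the class of a plane, so that $\Pic(X)=\ZZ h$, $-K_X=2h$ and $h^3=2$. Degrees of curves are taken with respect to $h$. For $G\subset\Aut(X)$ we denote by $\Gamma$ the image of $G$ in $S_6$.

\begin{definition}
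A terminal Fano threefold $V$ with an action of a finite group $G$ is a \emph{$G$-Fano threefold} if $\rk\Cl(V)^G=1$; equivalently, $V$ is $G\QQ$-factorial and $\rk\Pic(V)^G=1$. It is \emph{$G$-birationally rigid} if every $G$-Mori fibre space $G$-birational to $V$ is isomorphic to $V$. It is \emph{$G$-birationally superrigid} if every $G$-birational map from $V$ to a $G$-Mori fibre space is an isomorphism.
\end{definition}

The three fibrations in the next lemma are those used in~\cite{Avi1}, see also~\cite{Avi2}.

\begin{lemma}\label{fibr}
Let $X$ be a $G$-Fano threefold. Suppose that $\Gamma$ preserves a node of $S$, or a line in $H$, or a set of five nodes no four of which are coplanar. Then $X$ is not $G$-birationally rigid.
\end{lemma}

\begin{proof}
Consider respectively the lines through the node, the planes through the line, and the twisted cubics through the five nodes. In each case exactly one member of the family passes through a general point of $H$. A general such line or cubic has only two residual points of intersection with $S$, so the components of its preimage in $X$ are rational. The same holds for a general such plane. Indeed, a double plane branched in a quartic can be irrational only if the quartic consists of four concurrent lines, and $S$ is not covered by lines. So $X$ has a $G$-equivariant rational fibration into rational curves or surfaces. Equivariant resolution and the relative minimal model program~\cite{Pro2} turn it into a $G$-Mori fibre space over a base of positive dimension.
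\end{proof}

In~\cite[Proposition 3.4]{Avi1} an invariant triple of nodes is used to start a Sarkisov link. We use the same triple to write down a second model directly.

\begin{lemma}\label{pair}
Let $X$ be a $G$-Fano threefold. If $\Gamma$ preserves the pair $\{1,2\}$, then $X$ is not $G$-birationally rigid.
\end{lemma}

\begin{proof}
Introduce coordinates $r,t,v_1,v_2,v_3$ on $\PP^4$ by
\begin{align*}
x_1&=-\tfrac23r+2t, & x_3&=\tfrac13r+v_1+v_2+v_3, & x_5&=\tfrac13r-v_1+v_2-v_3,\\
x_2&=-\tfrac23r-2t, & x_4&=\tfrac13r+v_1-v_2-v_3, & x_6&=\tfrac13r-v_1-v_2+v_3.
\end{align*}
The group $\Gamma$ acts on $t$ by signs and on the $v_i$ by signed permutations. Expansion gives
$$\tfrac1{64}\Phi=r^2t^2+2rv_1v_2v_3+t^4-t^2\sum v_i^2+\sum_{i<j}v_i^2v_j^2.$$
The three lines $l_\alpha$ with $\{1,2\}\in\alpha$ are $t=v_i=v_j=0$. By Lemma~\ref{nodes} their common point is not in $H$, so $H$ has an equation $r=r_0t+\sum r_iv_i$. By Lemma~\ref{fibr} we may assume that $\Gamma$ permutes the three nodes on these lines transitively.

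The open set $U=\{t\neq0\}\subset X$ is the double cover of $\mathbb{A}^3$ branched along
$$f=r^2+2rv_1v_2v_3+1-\sum v_i^2+\sum_{i<j}v_i^2v_j^2=0,\qquad r=r_0+\sum r_iv_i.$$
The polynomial $f$ has degree 2 in each variable. So $U$ is also an open subset of the double cover $X'$ of $(\PP^1)^3$ branched in a surface $S'$ of degree $(2,2,2)$, and the action of $G$ extends to $X'$. Put $z_i=1/v_i$, and consider the points at infinity.
\begin{itemize}
\item The locus where only $z_1$ vanishes meets $S'$ in the curve defined by the coefficient of $v_1^2$ in $f$. This is an affine part of the projectivized tangent cone at a node of $S$, hence a smooth conic. So $S'$ is smooth there, and the divisor $\{z_1=0\}\subset X'$ is irreducible. The same holds for $z_2$ and $z_3$.
\item The locus where exactly two of the $z_i$ vanish misses $S'$, since the coefficient of $v_i^2v_j^2$ in $f$ is 1.
\item At $z_1=z_2=z_3=0$ the equation of $S'$ starts with the non-zero quadratic form $\sum z_i^2+2(r_1z_2z_3+r_2z_1z_3+r_3z_1z_2)$. So $X'$ has an isolated singularity of type $c\mathsf{A}$ there, which is terminal.
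\end{itemize}
Thus $X'$ is a terminal Fano threefold, and $-K_{X'}$ is the pull-back of $\mathcal{O}(1,1,1)$. Since $\rk\Cl(X)^G=1$ and $h|_U=0$, we have $\rk\Cl(U)^G=0$. The complement $X'\setminus U$ is a single $G$-orbit of prime divisors, so $\rk\Cl(X')^G=1$. Finally, $X'\not\simeq X$, because $-K_{X'}^3=12$ and $-K_X^3=16$.
\end{proof}

We will use twice the identity
\begin{equation}\label{square}
\Phi=(x_1^2+x_2^2+x_3^2-x_4^2-x_5^2-x_6^2)^2\quad\text{on}\quad\{x_1+x_2+x_3=0\}\subset\PP^4.
\end{equation}
It holds because $(\sum u_i^2)^2=2\sum u_i^4$ for any three numbers with sum zero.

\begin{propos}\label{necessary}
If $X$ is a $G$-birationally rigid $G$-Fano threefold, then, up to a permutation of coordinates, $H=\{x_6=0\}$ and $G\supset A_5$.
\end{propos}

\begin{proof}
By Lemmas~\ref{nodes}, \ref{fibr} and~\ref{pair}, the group $\Gamma$ preserves neither a partition into three pairs nor a pair. Suppose that it preserves a partition into two triples, say $123|456$. Then it preserves the union of the skew lines $x_1=x_2=x_3=0$ and $x_4=x_5=x_6=0$ in $\PP^4$. By~\eqref{square} their span is not $H$. If one of them lies in $H$, it is invariant. Otherwise the line joining their points of intersection with $H$ is invariant. Both cases contradict Lemma~\ref{fibr}.

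So $\Gamma$ either is primitive or has orbits of lengths 5 and 1. The primitive subgroups of $S_6$, namely $\mathrm{PSL}_2(\mathbb{F}_5)$, $\mathrm{PGL}_2(\mathbb{F}_5)$, $A_6$ and $S_6$, are doubly transitive. They act irreducibly on $\{s_1=0\}$ and cannot preserve $H$. Thus we may assume that $\Gamma$ is a transitive subgroup of $S_5$. The groups $C_5$ and $D_{10}$ preserve a line in $H$, as their irreducible representations have dimension at most 2. The remaining groups $C_5\rtimes C_4$, $A_5$ and $S_5$ are doubly transitive. So they act irreducibly on $\{s_1=x_6=0\}$, and $x_6=0$ is their only invariant hyperplane.

The group $C_5\rtimes C_4$ of affine transformations of $\mathbb{F}_5$ preserves the set of five nodes given by the cyclic shifts of $(x_1,\ldots,x_5)=(0,1,-1,-1,1)$. These vectors have sum zero, and they span $H$ by irreducibility. So no four of the nodes are coplanar, and Lemma~\ref{fibr} excludes this group. Hence $\Gamma\supset A_5$, and the commutator subgroup of $G\subset S_5\times C_2$ is $A_5$.
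\end{proof}

It remains to study $X_0$. From now on $x_6=0$, and $\PP^3$ is the hyperplane $s_1=0$ in the space with coordinates $x_1,\ldots,x_5$. The next lemma is known from the study of the pencil spanned by $s_4$ and $s_2^2$, see~\cite{Has} and~\cite[\S3]{CPS}.

\begin{lemma}\label{crit}
Up to permutations, $ds_2$ and $ds_4$ can be linearly dependent on $\PP^3$ only at the points
\begin{gather*}
(1:1:1:1:-4),\qquad(2:2:2:-3:-3),\\
(0:0:0:1:-1),\qquad(0:1:1:-1:-1).
\end{gather*}
The threefold $X_0$ has $15$ nodes, which form one $A_5$-orbit. The curve $B=\{y=s_2=0\}\subset X_0$ is smooth and irreducible of degree $8$.
\end{lemma}

\begin{proof}
At such a point the matrix with rows $(1)$, $(x_i)$, $(x_i^3)$ has rank at most 2. Its maximal minors are $\pm(x_i-x_j)(x_j-x_k)(x_k-x_i)(x_i+x_j+x_k)$. So the coordinates take either two values, or three values with sum zero. Together with $s_1=0$ this gives the list. Only the last point satisfies $4s_4=s_2^2$. Its $A_5$-orbit consists of the 15 points $p_\alpha$, and the tangent cone $q_\beta$ at each of them is non-degenerate, since the coordinates take three distinct values. No point of the list satisfies $s_2=0$. So the complete intersection $B\simeq\{s_2=s_4=0\}$ is smooth, hence irreducible.
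\end{proof}

\begin{lemma}\label{class}
One has $\Cl(X_0)^{A_5}=\ZZ h$.
\end{lemma}

\begin{proof}
The analytic local class group of a threefold node is $\ZZ$, and the two families of planes on the quadric cone give opposite generators. In particular, $\QQ$-Cartier Weil divisors on $X_0$ are Cartier. So it suffices to show that $N=(\Cl(X_0)/\ZZ h)\otimes\QQ$ has no non-zero $A_5$-invariant vectors. We let $S_5$ act by permutations of the $x_i$, fixing $y$.

First, $\dim N\leqslant5$. Indeed, blow up a node, and let $E$ be the exceptional divisor. Projection from the node becomes the conic bundle $y^2=f_2w^2+2f_3wt+f_4t^2$ over $\PP^2$. Its class group is spanned over $\QQ$ by $E$ and the components of the preimages of irreducible curves. The class of a full preimage is a multiple of $h-E$. The preimage is irreducible unless the curve is one of the five components of $\Delta$ (Lemma~\ref{sextic}), and then it has at most two components. This gives the bound.

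Second, the group $S_4$ permuting $x_1,\ldots,x_4$ has no non-zero invariant vectors in $N$. Indeed, every partition $\alpha$ contains a pair $\{i,j\}\subset\{1,2,3,4\}$. The transposition $(ij)$ fixes the node over $p_\alpha$ and acts on its four-dimensional tangent space as a reflection. So it interchanges the two families of planes and acts on the local class group by $-1$. Hence every $S_4$-invariant class is Cartier.

Now for each triple $J\subset\{1,\ldots,5\}$ consider the surface
$$\sum_{i\in J}x_i=0,\qquad y=\sum_{i\in J}x_i^2-\sum_{i\notin J}x_i^2.$$
It lies on $X_0$ by~\eqref{square}. It is smooth and passes through a node, so it is not Cartier. These ten surfaces therefore span in $N$ a non-zero quotient of the permutation representation of $S_5$ on triples. That representation is a sum of irreducible ones of dimensions 1, 4 and 5. The first two make up the permutation representation on five letters, and each of them contains a non-zero $S_4$-invariant vector. Hence $N$ is the irreducible summand of dimension 5, which has no non-zero $A_5$-invariant vectors.
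\end{proof}

\begin{remark}
The opposite conclusion is drawn in the proof of~\cite[Proposition 3.6]{Avi1} from a root system of type $\mathsf{D}_5$ attached to $\Cl(X)$ in~\cite{Pro1}. The type appears to be misstated: the roots in question are orthogonal to a subsystem $\mathsf{A}_2\subset\mathsf{E}_7$, and such roots form a system of type $\mathsf{A}_5$. We make no use of root systems.
\end{remark}

We recall the Noether--Fano inequality (see~\cite[Theorem 3.2.6]{ChS}), combined with the standard estimates at a non-canonical centre (see~\cite[Corollary 3.4 and Theorem 3.10]{Cor}).

\begin{theorem}\label{NF}
Let $V$ be a $G$-Fano threefold whose singularities are nodes. If $V$ is not $G$-birationally superrigid, then there is a $G$-invariant linear system $\mathcal{M}\sim_{\QQ}-nK_V$ without fixed components, where $n\in\QQ_{>0}$, such that its general members $M_1,M_2$ satisfy one of the following conditions:
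\begin{enumerate}
\item $\mult_CM_1>n$ for an irreducible curve $C$;
\item $\mult_p(M_1\cdot M_2)>4n^2$ for a smooth point $p$;
\item the pull-back of $M_1$ to the blow up of some node contains the exceptional divisor with multiplicity greater than $n$.
\end{enumerate}
Here the curve, the point and the node do not depend on $M_1$ and $M_2$.
\end{theorem}

To exclude curves we use the pencil $\mathcal{P}\subset|2h|$ spanned by the $A_5$-invariant forms $y$ and $s_2$ (its analogue on $Z$ is studied in~\cite{CKS}). Its base curve is $B$. The member $s_2=0$ is a double cover of a smooth quadric branched in $B$, so it is smooth. The member $y=cs_2$ is isomorphic to the quartic $4s_4=(1+c^2)s_2^2$, which can be singular only at the points listed in Lemma~\ref{crit}. So all members are irreducible normal surfaces with trivial canonical class.

\begin{lemma}\label{curves}
Let $C\subset X_0$ be the union of the $A_5$-translates of an irreducible curve, and suppose that $d=\deg C\leqslant7$. Then $d=6$, the form $s_3$ vanishes on $C$, and $C$ lies in the smooth locus of a unique surface $T\in\mathcal{P}$. Every $A_5$-orbit in $C$ has at least $12$ points.
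\end{lemma}

\begin{proof}
The stabilizer of a component of $C$ has index at most 7, so it is $A_5$, $A_4$ or $D_{10}$. Any non-trivial normal subgroup of these groups contains $C_2\times C_2$ or $C_5$, and each of the latter has only four fixed points in $\PP^3$. So the stabilizer acts faithfully on the component. Consequently, points of the normalization $\widetilde C$ have cyclic stabilizers. The orbits on $\widetilde C$ thus have lengths 12, 20, 30 or 60, and a general one has length 60.

An invariant form of degree $k$ either vanishes on $C$ or cuts out an invariant divisor of degree $kd$ on $\widetilde C$. We apply this three times. A surface $T\in\mathcal{P}$ through a general point of $C$ contains $C$, since $2d<60$. Any other member of $\mathcal{P}$ does not contain $C$, since $B$ is irreducible of degree 8; so $2d\leqslant14$ is a sum of lengths of orbits, and $d=6$. Finally, $3d=18$ is not such a sum, so $s_3$ vanishes on $C$.

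Suppose that $T$ is singular at a point of $C$. Then $T$ is a quartic surface with isolated singularities. Its general polar cubic passes through them and contains no component of $C$. So at most 18 points of $\widetilde C$ lie over $\operatorname{Sing}(T)$. They must form an orbit of length 12, with stabilizers of order 5. But no point listed in Lemma~\ref{crit} is fixed by a 5-cycle. Hence $T$ is smooth along $C$.

The simple group $A_5$ acts faithfully on $T$ and preserves its nowhere vanishing 2-form. So the stabilizer of a point of $C$ embeds in $\mathrm{SL}_2(\CC)$ and has at most one involution. Such a subgroup of $A_5$ has order at most 5.
\end{proof}

\begin{propos}\label{sufficient}
If $A_5\subset G\subset\Aut(X_0)$, then $X_0$ is a $G$-birationally superrigid $G$-Fano threefold.
\end{propos}

\begin{proof}
By Lemma~\ref{class}, the variety $X_0$ is a $G$-Fano threefold. Suppose that it is not superrigid, and take $\mathcal{M}$ as in Theorem~\ref{NF}. Then $\mathcal{M}\subset|2nh|$, and the effective cycle $M_1\cdot M_2$ has degree $8n^2$. We exclude the three cases in turn.

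(1) Let $C$ be the union of the $A_5$-translates of the curve. Its components enter $M_1\cdot M_2$ with multiplicity greater than $n^2$, so $\deg C\leqslant7$. Let $T$ be the surface given by Lemma~\ref{curves}. The surface $s_3=0$ meets $B$ in the 24 points whose coordinates are the five fifth roots of unity in some order. As $24=3\deg B$, the intersection is transversal. Since $B$ is an ample divisor on $T$, the divisor of $s_3$ on $T$ is reduced. It has degree 12, so it equals $C+C'$, where $C'$ is an invariant curve of degree 6 having no common components with $C$. By Lemma~\ref{curves}, the components of $C'$ form one orbit, and $T$ is smooth along $C\cup C'$. The ample divisor $C+C'$ is connected. Hence $C\cap C'$ contains an orbit, and $C\cdot C'\geqslant12$ on $T$.

Let $\mu>n$ and $\mu'\geqslant0$ be the multiplicities of $C$ and $C'$ in $M_1|_T$. Comparing degrees, we get $6(\mu+\mu')\leqslant8n$, so $\mu'<\mu$. The effective divisor
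$$M_1|_T-\mu'(C+C')\sim(2n-3\mu')h|_T$$
contains $(\mu-\mu')C$ and no component of $C'$. Intersecting it with $C'$, we obtain
$$6(2n-3\mu')\geqslant12(\mu-\mu').$$
Thus $n\geqslant\mu+\mu'/2>n$, which is absurd.

(2) The four-dimensional representation of $A_5$ is irreducible, so the orbit of $p$ contains four points whose images span $\PP^3$. The quadrics through these images have no other base points. So the preimage of a general such quadric contains no component of $M_1\cdot M_2$. This gives the contradiction
$$16n^2=2h\cdot M_1\cdot M_2\geqslant4\mult_p(M_1\cdot M_2)>16n^2.$$

(3) Blow up all 15 nodes, and let $E$ be the sum of the exceptional divisors, so that $E^3=30$. The nodes form one orbit, so the proper transform of $\mathcal{M}$ has class $2nh-\mu E$ with $\mu>n$. The forms $yx_i$ and the partial derivatives of the branch quartic have degree 3 and generate the ideal sheaf of the nodes. Hence $3h-E$ is nef, and
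$$0\leqslant(3h-E)\cdot(2nh-\mu E)^2=24n^2-30\mu^2<0.$$
This is again a contradiction.
\end{proof}

Theorem~\ref{thA} and Lemma~\ref{crit} give $\Aut(X_0)=S_5\times C_2$. Propositions~\ref{necessary} and~\ref{sufficient} now prove Theorem~\ref{thB}.

\end{document}
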